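\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\supp{\operatorname{supp}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{\textbf{Sharp convergence of Schr\"odinger means along typical sequences, and the endpoint for arbitrary sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Wang and Yan proved that $e^{it_n\Delta}f\to f$ almost everywhere if $\{t_n\}\in\ell^{r,\infty}$, $f\in H^s(\R^N)$ and $s>s_0=\min\{\frac{Nr}{(N+1)r+N},\frac{N}{2(N+1)}\}$, and they built a sequence for which $s_0$ cannot be lowered. We show that in the plane such sequences are exceptional. For $r\le 2/3$, a typical sequence needs strictly less regularity than $s_0=\frac{2r}{3r+2}$. For $r\le 1/14$ its threshold is exactly the one-dimensional exponent $\frac{r}{2r+1}$. We also show that $s=s_0$ is admissible for every sequence and every $N\ge2$. The explicit exponents and the endpoint use results from recent preprints of OpenAI. The strict improvement needs only the Kakeya theorem of Wang and Zahl.
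\end{abstract}

\section{Introduction}

The free Schr\"odinger equation
\[
\begin{cases}
i\partial_tu-\Delta u=0,& x\in\R^N,\ t>0,\\
u(\cdot,0)=f
\end{cases}
\]
is solved by the Schr\"odinger means
\[
e^{it\Delta}f(x)=(2\pi)^{-N}\int_{\R^N}e^{ix\cdot\xi+it|\xi|^2}\hat f(\xi)\,d\xi .
\]
Carleson asked for which $s$ these means tend to $f$ almost everywhere as $t\to0$, for all $f\in H^s(\R^N)$. For $N=1$ the answer is $s\ge1/4$, by Carleson \cite{C} and Dahlberg--Kenig \cite{DK}. For $N\ge2$, Bourgain \cite{B} showed that $s\ge\frac{N}{2(N+1)}$ is necessary, and Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ} showed that $s>\frac{N}{2(N+1)}$ is sufficient. Two recent preprints of OpenAI \cite{O1,O2} prove convergence in the case of equality.

Here the time is restricted to a sequence, and we ask when
\begin{equation}\label{conv}
\lim_{n\to\infty}e^{it_n\Delta}f(x)=f(x)\quad\text{for a.e. }x\in\R^N .
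\end{equation}
We write $\{t_n\}\in\ell^{r,\infty}$ if $\sup_{b>0}b^r\#\{n:t_n>b\}<\infty$. For $N=1$, Dimou--Seeger \cite{DS} proved \eqref{conv} for such sequences when $s\ge\min\{\frac r{2r+1},\frac14\}$. They also showed that, for convex sequences, the rate of decay alone determines the threshold. For $N\ge2$, after earlier work of Sj\"olin--Str\"omberg \cite{SS}, Li--Wang--Yan \cite{LWY} and Cho--Ko--Koh--Lee \cite{CKKL} proved \eqref{conv} when
\[
s>s_0=\min\Big\{\frac{Nr}{(N+1)r+N},\ \frac N{2(N+1)}\Big\}.
\]
In \cite{LWY} it is also shown that $s_0$ cannot be lowered for one sequence, which is made of long arithmetic progressions. A second example, made of rationals with controlled denominators, is due to Cho--Eceizabarrena \cite{CE}.

This leaves two questions: whether $s_0$ is the right exponent for sequences without arithmetic structure, and what happens at $s=s_0$. We first show that in the plane one can go below $s_0$, and we find the exact threshold for rapidly decaying sequences. We then treat $s=s_0$ in all dimensions.

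\subsection{Convergence for typical sequences}

\begin{dfn}
A \emph{random sequence of order $r$} is a sequence of independent random variables $t_n\in(0,1]$ such that, for some $C_0\ge1$ and all Borel sets $J\subset(0,1]$,
\[
\sum_n\P(t_n\in J)\le C_0\int_Jt^{-1-r}\,dt .
\]
\end{dfn}

Such a sequence belongs to $\ell^{r,\infty}$ almost surely. One example is $t_n=\omega_na_n$, where $\{a_n\}\subset(0,1]$ is \emph{any} sequence in $\ell^{r,\infty}$ and the $\omega_n$ are independent and uniform on $[1/2,1]$. Another is
\begin{equation}\label{model}
t_n=(n+\omega_n)^{-1/r},\qquad \omega_n\text{ independent and uniform on }[0,1/2].
\end{equation}
The sequence \eqref{model} is decreasing, with $t_n\sim n^{-1/r}$ and $t_n-t_{n+1}\sim n^{-1-1/r}$. Put
\[
s_1=\max\Big\{\frac r{2r+1},\ \frac{28r}{42r+29}\Big\}.
\]
For $N=2$ and $0<r<29/42$ we have $s_1<s_0$. For $r\le1/14$ we have $s_1=\frac r{2r+1}$.

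\begin{thm}\label{main}
Let $N=2$ and $0<r<29/42$, and let $\{t_n\}$ be a random sequence of order $r$. With probability one, \eqref{conv} holds for all $s>s_1$ and all $f\in H^s(\R^2)$.
\end{thm}

The exceptional set of sequences does not depend on $f$, so the datum may be chosen with full knowledge of the times. The theorem follows from a maximal estimate, by translation invariance and density.

\begin{thm}\label{max}
In the setting of Theorem \ref{main}, with probability one the following holds. For every $s>s_1$ there is a constant $C$, depending on $s$ and the sequence, such that
\[
\Big\|\sup_n|e^{it_n\Delta}f|\Big\|_{L^2(B(0,1))}\le C\|f\|_{H^s(\R^2)}\qquad\text{for all }f\in H^s(\R^2).
\]
\end{thm}

For $r\le1/14$ the exponent is optimal.

\begin{thm}\label{counter}
Let $0<r\le1/2$, and let $t_n=(n+\omega_n)^{-1/r}$ with arbitrary $\omega_n\in[0,1/2]$. If $s<\frac r{2r+1}$, then \eqref{conv} fails for some $f\in H^s(\R^2)$.
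\end{thm}

\begin{rem}
For $r\le1/14$, the planar threshold of the sequence \eqref{model} is therefore almost surely $\frac r{2r+1}$, the same as on the line. We do not determine the threshold of \eqref{model} for $1/14<r<1$, and we do not decide the case $s=s_1$. Our method gives nothing below $s_0$ when $N\ge3$, or for the unperturbed sequence $n^{-1/r}$.
\end{rem}

We now describe the proof of Theorem \ref{max}. After rescaling, one has data of frequency at most $1$ and about $M$ times in an interval of length $R$. The square of the $L^2$ norm of the maximal operator is at most $M$ by Plancherel's theorem, and at most $R^{2/3+\epsilon}$ by \cite{DGL}. For an arithmetic progression with $M=R^{2/3}$ both bounds are essentially attained, and this is what produces $s_0$. For random times the bound $M$ can be improved as soon as $M$ exceeds $R^{1/2}$.

\begin{thm}\label{key}
Let $\epsilon>0$, let $R$ be large in terms of $\epsilon$, and let $R^{1/2}\le M\le R$. Let $I\subset(0,R]$ be an interval, and let $\tau_n$ be independent real random variables with
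\begin{equation}\label{intensity}
\sum_n\P(\tau_n\in J)\le\frac MR|J|\qquad\text{for all Borel sets }J\subset I .
\end{equation}
Put $E=\{\tau_n\}\cap I$. With probability at least $1-R^{-10}$,
\[
\Big\|\sup_{t\in E}|e^{it\Delta}f|\Big\|_{L^2(\R^2)}^2\le C_\epsilon R^{\frac1{16}+\epsilon}M^{\frac78}\|f\|_2^2
\]
for all $f$ with $\supp\hat f\subset B(0,1)$.
\end{thm}

The space of data has dimension about $R^2$, which is far too large for a union bound over a net. Instead we detect concentration of $|e^{it\Delta}f|^2$ by drawing $q$ independent points from it and looking for a collision. The probability of a collision is a quadratic form in $f^{\otimes q}$, so a single matrix Chernoff inequality controls all $f$ at once. Tensor powers and the birthday paradox were combined in a similar way by Bri\"et--Gopi \cite{BG}, following Kerenidis--de Wolf \cite{KW}.

For solutions concentrated near a plane, $q\lesssim R^{1/2}$ points are enough. A general solution is reduced to this case by the maximal density factoring of Wang--Zahl \cite{WZ,GWZ} and a Kakeya estimate.

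\begin{rem}
The Kakeya estimate is stated in Theorem \ref{kakeya}. The exponent $s_1$ uses its sharp form, from the preprint \cite{O3}. The theorem of Wang--Zahl \cite{WZ} alone gives Theorems \ref{main} and \ref{max} with some exponent strictly below $s_0$, for every $r\le2/3$. See Remark \ref{WZonly}.
\end{rem}

\subsection{The endpoint for arbitrary sequences}

Without any randomness, the strict inequality in the main theorem of \cite{LWY} can be removed.

\begin{thm}\label{endpoint}
Let $N\ge2$ and $0<r<\infty$, and let $\{t_n\}\subset(0,1)$ belong to $\ell^{r,\infty}$. Then \eqref{conv} holds for all $f\in H^{s_0}(\R^N)$.
\end{thm}

The deep input here is the convergence theorem of \cite{O1,O2}, which already contains the case $r\ge\frac N{N+1}$. For smaller $r$ we follow the summation argument of \cite{DS,CKKL}. The transference theorem of \cite{CKKL} assumes a strong $L^2$ maximal estimate. Our only addition is that almost everywhere convergence is a sufficient hypothesis.

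The table collects the resulting sufficient conditions for $N\ge2$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|l|l}
\hline
\textbf{Times}&\textbf{Dimension}&\textbf{Regularity}&\textbf{Can it be lowered?}\\
\hline
all $t\to0$&$N\ge2$&$s\ge\frac N{2(N+1)}$ \cite{O1,O2}&no \cite{B}\\
every sequence in $\ell^{r,\infty}$&$N\ge2$&$s\ge s_0$&no \cite{LWY}\\
random, $r\le\frac1{14}$&$N=2$&$s>\frac r{2r+1}$&no, except possibly to equality\\
random, $\frac1{14}<r<\frac{29}{42}$&$N=2$&$s>\frac{28r}{42r+29}$&open\\
\hline
\end{tabular}
\end{center}

\textbf{Conventions}: $A\lesssim B$ means $A\le CB$, where $C$ does not depend on the data or the scales, and $A\sim B$ means $A\lesssim B\lesssim A$. Inequalities between Hermitian matrices are meant in the sense of quadratic forms. We use the Niki\v sin--Stein principle \cite{Ni,St} in the following form (see also \cite{DS}). If $\sup_n|e^{it_n\Delta}f|<\infty$ a.e.\ for every $f\in H^s(\R^N)$, then this maximal operator is bounded from $H^s(\R^N)$ to $L^{2,\infty}(B(0,1))$.

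\section{Proof of Theorem \ref{max} and Theorem \ref{key}}

Both proofs use the following version of the matrix Chernoff inequality.

\begin{lem}\label{chernoff}
Let $\tau_n$ be independent real random variables. Let $G$ be a Borel function on $\R$ whose values are Hermitian $H\times H$ matrices with $0\le G\le\mathrm{Id}$. Let $A$ be a fixed Hermitian matrix with $\sum_n\E\,G(\tau_n)\le A$, and let $z>0$. Then, with probability at least $1-He^{-z}$,
\[
\sum_nG(\tau_n)\le2A+z\,\mathrm{Id}.
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume that there are finitely many $\tau_n$. Since $e^G\le\mathrm{Id}+2G$ and the logarithm is operator monotone, $\log\E\,e^{G(\tau_n)}\le2\,\E\,G(\tau_n)$. Tropp's inequality \cite[Lemma 3.4]{Tr} states that
\[
\E\tr\exp\sum X_n\le\tr\exp\sum\log\E\,e^{X_n}
\]
for independent random Hermitian matrices $X_n$. Apply it to the matrices $G(\tau_n)$ together with the constant matrix $-2A$. This gives $\E\tr\exp(\sum_nG(\tau_n)-2A)\le H$, and Markov's inequality finishes the proof.
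\end{proof}

\textbf{Proof of Theorem \ref{max}.}
Write $f=\sum_{k\ge0}f_k$, with $\supp\hat f_0\subset B(0,1)$ and $\supp\hat f_k\subset\{2^{k-1}\le|\xi|\le2^k\}$ for $k\ge1$. Any finite number of the $f_k$ can be handled by Bernstein's inequality. So it suffices to show that for each fixed $\epsilon>0$, almost surely, for all large $k$ and all $f$,
\begin{equation}\label{dyadic}
\Big\|\sup_n|e^{it_n\Delta}f_k|\Big\|_{L^2(B(0,1))}^2\lesssim2^{(2s_1+3\epsilon)k}\|f_k\|_2^2 .
\end{equation}

For integers $j\ge0$ let $I_j=(2^{-j-1},2^{-j}]$ and $M_j=2^{1+r}C_02^{jr}$. The expected number of $t_n$ in $I_j$ is at most $M_j$. By Lemma \ref{chernoff} with $H=1$ and $z=M_j$, and the Borel--Cantelli lemma, almost surely $\#\{n:t_n\in I_j\}\lesssim2^{jr}$ for all $j$. We divide the times at the two levels
\[
j_0=\frac{2k}{2r+1}\qquad\text{and}\qquad j_1=\frac{58k}{42r+29}.
\]
Note that $j_0<j_1$ and $k<j_1<2k$.

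The intervals $I_j$ with $j\le j_0$ contain $O(2^{j_0r})$ times in all. By Plancherel's theorem they contribute $O(2^{\frac{2r}{2r+1}k})\|f_k\|_2^2$ to the left side of \eqref{dyadic}.

For $t_n\le2^{-j_1}$ we use \cite[Theorem 1.5]{LWY}, which in the plane states that for $k<j<2k$
\begin{equation}\label{LWY}
\Big\|\sup_{0<t\le2^{-j}}|e^{it\Delta}f_k|\Big\|_{L^2(B(0,1))}^2\le C_\epsilon2^{\frac23(2k-j)+\epsilon k}\|f_k\|_2^2 .
\end{equation}
At $j=j_1$ the exponent is $\frac{56r}{42r+29}k+\epsilon k$.

Finally let $j_0<j<j_1$. Put $R=2^{2k-j}$, $M=M_j$, $\tau_n=2^{2k}t_n$ and $I=(R/2,R]$. Then \eqref{intensity} holds, $R^{1/2}\le M\lesssim R^{29/42}$, and $R\ge2^{ck}$ with $c=c(r)>0$. The probabilities $R^{-10}$ are therefore summable over all such pairs $(j,k)$. Hence, almost surely, the conclusion of Theorem \ref{key} holds for all of them once $k$ is large. After rescaling, the times in $I_j$ contribute at most
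\[
C\,2^{2\epsilon k}\,2^{\frac1{16}(2k-j)+\frac78jr}\|f_k\|_2^2 .
\]
The last exponent is affine in $j$. It equals $\frac{2r}{2r+1}k$ at $j_0$ and $\frac{56r}{42r+29}k$ at $j_1$, so it is at most $2s_1k$. Summing over the $O(k)$ values of $j$ gives \eqref{dyadic}. \qed

\medskip
\textbf{Proof of Theorem \ref{key}.}
Put $K=MR^{-1/2}$, so that $1\le K\le R^{1/2}$. Let $L$ be the largest power of two not exceeding $R^{1/2-\epsilon}$, and let $d=R/L$. We write $A\lessapprox B$ if $A\le C_\epsilon R^{C\epsilon}B$, with $C$ independent of $\epsilon$. Since $\epsilon$ is arbitrary, such losses are harmless.

\medskip
$\bullet$ \textbf{Wave packets.}
Fix a Schwartz function $\varphi$ with $\supp\hat\varphi\subset[-1,1]^2$ such that $\sum_{k\in\Z^2}|\hat\varphi(\xi-k)|^2$ is a positive constant. For $T=(v,y)\in R^{-1/2}\Z^2\times R^{1/2}\Z^2$ let
\[
\hat\varphi_T(\xi)=R^{1/2}\hat\varphi(R^{1/2}(\xi-v))e^{-iy\cdot\xi},\qquad u_T=e^{it\Delta}\varphi_T .
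\]
With the right normalization of $\varphi$, the $\varphi_T$ form a Parseval frame. Thus $f=\sum c_T\varphi_T$ with $\sum|c_T|^2=\|f\|_2^2$, and for arbitrary coefficients and every $t$,
\begin{equation}\label{bessel}
\Big\|\sum c_Tu_T(\cdot,t)\Big\|_2^2\le\sum|c_T|^2 .
\end{equation}
Only $|v|\le2$ occurs in the expansion of $f$. For $|t|\le2R$ and every $A$,
\[
|u_T(x,t)|\le C_AR^{-1/2}\big(1+R^{-1/2}|x-y+2tv|\big)^{-A}.
\]
We also write $T$ for the tube $\{0\le t\le R,\ |x-y+2tv|\le d\}$, and we call the segment $x=y-2tv$ its axis. The part of $u_T$ outside this tube is smaller than any power of $R$. We drop such errors without comment.

Group the points $y$ into squares of side $R$. The corresponding solutions decay rapidly outside boundedly overlapping balls of radius $O(R)$. By translation invariance it is therefore enough to consider
\[
u=\sum_{T\in\T}c_Tu_T,\qquad\T=\{(v,y):|v|\le2,\ |y|\le R\},\qquad\sum|c_T|^2=1 .
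\]
We call $m_T=|c_T|^2$ the weight of $T$. Tile $\R^2\times(0,R]$ by half-open cubes $Q$ of side $d$, arranged in $L$ time layers. Each tube meets $\sim L$ cubes. For a given family of tubes, $m(Q)$ denotes the total weight of those that meet $Q$.

\medskip
$\bullet$ \textbf{Planks.}
For $1\le a\le b\le L$, an $(a,b)$-plank is a set
\[
\{0\le t\le R,\ |(x-x_0-tw)\cdot e_1|\le ad,\ |(x-x_0-tw)\cdot e_2|\le bd\},
\]
where $x_0,w\in\R^2$ and $(e_1,e_2)$ is an orthonormal frame. A weighted family of tubes is \emph{$D$-nonconcentrated} if, for every $(a,b)$-plank, the tubes whose axes lie in it have total weight at most $Dab$.

Let $\mathcal K(\eta,p)$ be the following statement. If a $D$-nonconcentrated family has total weight $m$, and $Y$ is a set of cubes with $\sum_{Q\in Y}m(Q)=\lambda Lm>0$, then
\[
\frac1{\#Y}\sum_{Q\in Y}m(Q)\le C_{\eta,p}\,L^\eta\lambda^{-p}D .
\]

\begin{thm}\label{kakeya}
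{\rm(a) (OpenAI \cite{O3})} $\mathcal K(\eta,p)$ holds for all $\eta>0$ and $p>2$.

{\rm(b) (Wang--Zahl \cite{WZ})} For every $\eta>0$, $\mathcal K(\eta,p)$ holds for some $p=p(\eta)>2$.
\end{thm}

Part (a) is the weighted plank inequality of \cite[Section 2]{O3}, from which that paper deduces the Kakeya maximal estimate. It is written there as $h(p,0)=0$ for $p>2$ arbitrarily close to $2$. It is formulated for shadings with a uniform temporal profile, and the regularization lemma of the same section reduces general shadings to these. To obtain our form, mark on each axis the layers in which the tube meets a cube of $Y$. Part (b) is \cite[Corollary 1.10]{WZ}, after merging tubes that essentially coincide and pigeonholing the weights.

We shall prove that $\mathcal K(\eta,p)$ implies, with probability at least $1-R^{-10}$ and for all coefficients,
\begin{equation}\label{goal}
\Big\|\sup_{t\in E}|u(\cdot,t)|\Big\|_2^2\lessapprox\nu M,\qquad\text{where }\nu=(R^\eta/K)^{\frac1{2p+4}}.
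\end{equation}
Since $MK^{-1/8}=R^{1/16}M^{7/8}$, Theorem \ref{key} then follows from part (a), with $\eta$ and $p-2$ small.

Fix an $L^{-1}$-net of $O(L)$ frames, and call them admissible. A plank is admissible if its frame is admissible and $a,b$ are powers of two. The axes that lie in a constant multiple of an arbitrary $(a,b)$-plank are covered by $O(1)$ admissible planks of comparable dimensions. The next lemma is the factoring of \cite{WZ,GWZ}.

\begin{lem}\label{factor}
Consider any subfamily of $\T$, with weights of sum $1$, and discard the tubes of weight less than $R^{-300}$. The rest can be split into $O(\log R)$ families. For each of these there is $D>0$ such that:
\begin{itemize}
\item[(i)] the family is $O(D)$-nonconcentrated;
\item[(ii)] it is a disjoint union of sets $\T_W$, where the axes of $\T_W$ lie in an admissible $(a_W,b_W)$-plank $W$, and $\T_W$ has weight at least $Da_Wb_W$.
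\end{itemize}
\end{lem}

\begin{proof}
Choose an admissible plank $W$ that maximizes the weight of the axes it contains, divided by $a_Wb_W$. Let $\T_W$ be the set of these tubes, remove it, and repeat. The successive maxima are nonincreasing and lie in $[R^{-300},1]$. For each dyadic $D$, collect the sets $\T_W$ whose maximum lies in $[D,2D)$. Then (ii) is clear. Property (i) holds because the whole family was still present when its first plank was chosen.
\end{proof}

The discarded tubes are negligible, since $\#\T\lesssim R^2$.

\medskip
$\bullet$ \textbf{Sampling at random times.}
Given a frame, write $x=x_1e_1+x_2e_2$. For $c\in\mathbb C^{\T}$ put
\[
\rho_c(x_2,t)=\int\Big|\sum_Tc_Tu_T(x,t)\Big|^2dx_1,\qquad F_c(t)=\int\rho_c(x_2,t)^2\,dx_2 .
\]
The following lemma is the only place in this proof where randomness is used.

\begin{lem}\label{sampling}
With probability at least $1-R^{-10}$, both of the following hold.
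\begin{itemize}
\item[(i)] Each time layer contains $\lessapprox K$ points of $E$.
\item[(ii)] For every admissible frame, every integer $q\ge2$ and every unit vector $c\in\mathbb C^{\T}$,
\[
\sum_{t\in E}\min\{1,q^2F_c(t)\}\lesssim\frac MR\,q^2\int_0^RF_c(t)\,dt+q\log R .
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is Lemma \ref{chernoff} with $H=1$ and $z=20\log R$, applied to each layer.

For (ii), fix the frame and $q$. Let $V_tc=\sum c_Tu_T(\cdot,t)$, which defines a contraction $\mathbb C^{\T}\to L^2(\R^2)$ by \eqref{bessel}. Set
\[
G_k(t)=V_t^*\,\mathbf 1_{\{k\le x_2<k+1\}}\,V_t\quad(k\in\Z),\qquad G_\infty(t)=\mathrm{Id}-V_t^*V_t .
\]
These matrices are nonnegative and their sum is the identity. For $t\in I$ define
\[
G(t)=\sum G_{k_1}(t)\otimes\dots\otimes G_{k_q}(t),
\]
where the sum is over those $(k_1,\dots,k_q)\in(\Z\cup\{\infty\})^q$ in which some integer occurs at least twice. Put $G(t)=0$ for $t\notin I$. Then $0\le G\le\mathrm{Id}$ on a space of dimension $(\#\T)^q\le R^{3q}$. By Lemma \ref{chernoff} and \eqref{intensity}, outside an event of probability $R^{-17q}$,
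\begin{equation}\label{operator}
\sum_{t\in E}G(t)\le\frac{2M}R\int_IG(t)\,dt+20q\log R\cdot\mathrm{Id}.
\end{equation}
We take the union of these events over all $q\ge2$ and all admissible frames.

Now let $c$ be any unit vector, and put $p_k=\langle G_k(t)c,c\rangle$. For $k\in\Z$ we have $p_k=\int_k^{k+1}\rho_c\,dx_2$. The function $\rho_c(\cdot,t)$ is nonnegative and its spectrum lies in a fixed interval. Hence $\rho_c\lesssim\sum_{j\in\Z}(1+|j-k|)^{-2}p_j$ on $[k,k+1]$, and so $\sum_{k\in\Z}p_k^2\sim F_c(t)$.

Draw $q$ independent samples with law $(p_k)$, and let $Z$ be the number of pairs of samples that have the same integer value. For $t\in I$,
\[
\langle G(t)c^{\otimes q},c^{\otimes q}\rangle=\P(Z>0).
\]
With $\zeta=q^2\sum_{k\in\Z}p_k^2$ we have $\E Z\sim\zeta$ and
\[
\E Z^2\lesssim\zeta+q^3\sum_{k\in\Z}p_k^3+\zeta^2\le\zeta+\zeta^{3/2}+\zeta^2 .
\]
The first and second moment bounds give $\P(Z>0)\sim\min\{1,\zeta\}$. Testing \eqref{operator} on $c^{\otimes q}$ now proves (ii).
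\end{proof}

From now on $E$ is a fixed set with properties (i) and (ii).

\medskip
$\bullet$ \textbf{Solutions concentrated near a plane.}
Fix an admissible frame. A family $P\subset\T$ is \emph{flat} if, on $P$, the quantity $y\cdot e_1$ varies by at most $d$ and $v\cdot e_1$ varies by at most $1/L$. The tubes of a flat family lie within $O(d)$ of a plane $x_1=y_P-2tv_P$. We write $u_P=\sum_{T\in P}c_Tu_T$ and $\rho_P=\int|u_P|^2dx_1$.

\begin{lem}\label{flat}
Let $P$ be flat. Let $\Psi:\R\times E\to[0,1]$ satisfy
\[
\sum_{t\in E}\int\Psi^2\,\mathbf 1_\sigma\,dx_2\le R^{1/2}
\]
for every square $\sigma$ of side $d$ in the $(x_2,t)$-plane. Then
\[
\sum_{t\in E}\int\Psi\rho_P\,dx_2\lessapprox MK^{-1/2}\sum_{T\in P}m_T .
\]
\end{lem}

\begin{proof}
By Lemma \ref{factor} and homogeneity, we may assume that $P$ has total weight $1$ and satisfies (i) and (ii) of that lemma for some $D$. Then $L^{-1}\lesssim D\le1$. The lower bound holds because the axes of $P$ lie in $O(1)$ planks of dimensions $(1,L)$. Let $F(t)=\int\rho_P^2\,dx_2$. We first show that
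\begin{equation}\label{L4}
\int_0^RF(t)\,dt\lessapprox R^{1/2}D,
\end{equation}
using the arguments of Fefferman \cite{F} and C\'ordoba \cite{Co}.

Let $\psi\ge\mathbf 1_{[0,1]}$ be a smooth bump supported in $[-1,2]$, and extend the tubes to $-R\le t\le2R$. Let $u_v$ be the part of $u_P$ with frequency label $v$. The integral
\[
\iint\psi(t/R)\,u_{v_1}u_{v_2}\overline{u_{v_3}u_{v_4}}\,dx\,dt
\]
is negligible unless there are $\xi_i=v_i+O(R^{-1/2})$ with
\[
\xi_1+\xi_2=\xi_3+\xi_4,\qquad|\xi_1-\xi_2|^2-|\xi_3-\xi_4|^2=O(L^{-2}).
\]
The $e_1$-components of the two differences are $O(1/L)$. So their $e_2$-components agree up to sign and an error $O(1/L)$. Hence the pair $\{v_3,v_4\}$ is within $O(1/L)$ of $\{v_1,v_2\}$, which leaves $\lessapprox1$ choices. Since $|u_v|^2\lessapprox R^{-1}\sum m_T\mathbf 1_T$, with the sum over the tubes of label $v$, we obtain
\[
\int_0^R\!\!\int|u_P|^4\lessapprox\iint\psi(t/R)\Big(\sum_v|u_v|^2\Big)^2\lessapprox R^{-2}\sum_{T,T'\in P}m_Tm_{T'}|T\cap T'| .
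\]
Fix $T$ and a dyadic $\beta$ with $1\le\beta\lesssim L$. Consider the tubes $T'\in P$ that meet $T$ and satisfy $1+L|v-v'|\sim\beta$. Each has $|T\cap T'|\lesssim d^2R/\beta$. Their axes lie in a constant multiple of one $(1,\beta)$-plank, so their total weight is $O(D\beta)$. Summing over $\beta$ and $T$ gives $\int_0^R\!\int|u_P|^4\lessapprox D$. Finally $\rho_P^2\lesssim d\int|u_P|^4dx_1$ by the Cauchy--Schwarz inequality, and \eqref{L4} follows.

Apply Lemma \ref{sampling}(ii) with $q=1+\lceil(KD)^{-1}\rceil$. Since $q\le KDq^2$, \eqref{L4} yields
\begin{equation}\label{sampled}
\sum_{t\in E}\min\{1,q^2F(t)\}\lessapprox KDq^2 .
\end{equation}
In particular, the number of $t\in E$ with $q^2F(t)>1$ is
\[
\lessapprox KDq^2\lesssim KD+(KD)^{-1}\lesssim R^{1/2}.
\]
Each of these times contributes at most $\int\rho_P\,dx_2\le1$.

Let $E'$ be the set of the other times, so that $\sum_{t\in E'}F(t)\lessapprox KD$ by \eqref{sampled}. The tubes of one set $\T_W$ project into $O(b_WL)$ squares of side $d$ in the $(x_2,t)$-plane. Since $\sum_Wb_W\le1/D$, the function $\rho_P$ is negligible outside a union of $O(L/D)$ such squares. By the Cauchy--Schwarz inequality,
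\[
\sum_{t\in E'}\int\Psi\rho_P\,dx_2\lessapprox\big(R^{1/2}L/D\big)^{1/2}(KD)^{1/2}\le(RK)^{1/2}.
\]
As $R^{1/2}\le(RK)^{1/2}=MK^{-1/2}$, the lemma is proved.
\end{proof}

\medskip
$\bullet$ \textbf{Reduction to flat families.}
We now prove \eqref{goal}. If $\nu\ge1$, it follows from $\#E\lessapprox M$. So let $\nu<1$. By Lemma \ref{factor} we may assume that the tubes of $u$ form one of the families given there, with total weight at most $1$. Write $u=\sum_Wu_W$, where $u_W=\sum_{T\in\T_W}c_Tu_T$.

Choose \emph{disjoint} sets $X_t\subset\R^2$, $t\in E$, such that the supremum in \eqref{goal} is attained at time $t$ on $X_t$. Let
\[
X_{t,Q}=\{x\in X_t:(x,t)\in Q\},\qquad\chi_Q=\sum_{t\in E}|X_{t,Q}|,
\]
and let $D\,\theta_W(Q)$ be the weight of the tubes of $\T_W$ that meet $Q$. Thus $m(Q)=D\sum_W\theta_W(Q)$. Put $\Lambda=L^\eta\nu^{-p}$. Call the pair $(W,Q)$ \emph{good} if
\begin{equation}\label{good}
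m(Q)\le\Lambda D\qquad\text{and}\qquad\theta_W(Q)\ge\nu\big(1+a_Wd^{-2}\chi_Q\big),
\end{equation}
and \emph{bad} otherwise. We claim that
\begin{equation}\label{bad}
\sum_{(W,Q)\text{ bad}}D\,\theta_W(Q)\lesssim\nu L .
\end{equation}

Let $Y$ be the set of cubes where the first condition in \eqref{good} fails. If $Y$ is not empty, $\mathcal K(\eta,p)$ gives $\Lambda\lesssim L^\eta\lambda^{-p}$, that is, $\lambda\lesssim\nu$. Hence $\sum_{Q\in Y}m(Q)\lesssim\nu L$.

For the second condition, fix $W$ and write $a=a_W$, $b=b_W$. The tubes of $\T_W$ meet $O(abL)$ cubes. These cubes lie within $O(bd)$ of a segment of length $O(R)$, so their projection to the $x$-plane has area $O(bdR)$. Because the $X_t$ are disjoint, the sum of $\chi_Q$ over these cubes is also $O(bdR)$. The cubes where the second condition fails therefore contribute at most
\[
C\nu D\big(abL+ad^{-2}\cdot bdR\big)=2C\nu L\cdot Dab
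\]
to \eqref{bad}. Since $\sum_WDa_Wb_W\le1$, the claim follows.

On each cube $Q$ write $u=u^{\rm bad}_Q+u^{\rm good}_Q$, according to the type of $(W,Q)$. In $u_Q^{\rm bad}$ we need only keep the tubes that meet $Q$. Then \eqref{bessel}, Lemma \ref{sampling}(i) and \eqref{bad} give
\begin{equation}\label{badpart}
\sum_Q\sum_{t\in E}\int_{X_{t,Q}}|u_Q^{\rm bad}|^2dx\lessapprox K\nu L\le\nu M .
\end{equation}
For the good part, the Cauchy--Schwarz inequality and the first condition in \eqref{good} give
\begin{equation}\label{CS}
|u_Q^{\rm good}|^2\le\Lambda\sum_{W:\,(W,Q)\text{ good}}\frac{|u_W|^2}{\theta_W(Q)} .
\end{equation}

Fix $W$ and use coordinates in its frame. Partition $\T_W$ into flat families $P$, according to the cell of a $d\times L^{-1}$ grid that contains $(y\cdot e_1,v\cdot e_1)$. Write $P\sim Q$ if some tube of $P$ meets $Q$, so that $u_W=\sum_{P\sim Q}u_P$ on $Q$.

On $\T_W$ the quantity $v\cdot e_1$ ranges over an interval of length $O(a/L)$. For each grid value of $v\cdot e_1$, only $O(1)$ families satisfy $P\sim Q$. So there are $O(a)$ families $P\sim Q$, and the $\xi_1$-spectra of the corresponding $u_P$ lie in boundedly overlapping intervals of length $O(1/L)$. Plancherel's theorem and Bernstein's inequality in the variable $x_1$ yield
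\[
\int\Big|\sum_{P\sim Q}u_P\Big|^2dx_1\lesssim\sum_{P\sim Q}\rho_P,\qquad
\sup_{x_1}\Big|\sum_{P\sim Q}u_P\Big|^2\lesssim\frac aL\sum_{P\sim Q}\rho_P .
\]
Using the better of these two bounds on each line parallel to $e_1$, we get
\begin{equation}\label{lines}
\int_{X_{t,Q}}|u_W|^2dx\lesssim\sum_{P\sim Q}\int\Psi_Q\,\rho_P\,dx_2,
\end{equation}
where
\[
\Psi_Q(x_2,t)=\min\Big\{1,\ \frac aL\,\big|\{x_1:x\in X_{t,Q}\}\big|\Big\}.
\]

For each $P$ define
\[
\Psi_P=\sum_{Q:\ P\sim Q,\ (W,Q)\text{ good}}\frac{\nu}{\theta_W(Q)}\,\Psi_Q .
\]
The cubes in this sum lie within $O(d)$ of the plane of $P$. So a square of side $d$ in the $(x_2,t)$-plane meets the projections of only $O(1)$ of them. By the second condition in \eqref{good}, each summand is at most $1$, and
\[
\sum_{t\in E}\int\Big(\frac{\nu\,\Psi_Q}{\theta_W(Q)}\Big)^2dx_2
\le\frac{\nu^2}{\theta_W(Q)^2}\cdot\frac{a\chi_Q}L
\le\frac{\nu}{\theta_W(Q)}\cdot\frac{d^2}L\lessapprox R^{1/2}.
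\]
Thus Lemma \ref{flat} applies to $\Psi_P$, after division by a factor $\lessapprox1$. The families $P$, taken over all $W$, are disjoint. Combining the lemma with \eqref{CS} and \eqref{lines}, we obtain
\[
\sum_Q\sum_{t\in E}\int_{X_{t,Q}}|u_Q^{\rm good}|^2dx
\lesssim\frac\Lambda\nu\sum_P\sum_{t\in E}\int\Psi_P\rho_P\,dx_2
\lessapprox L^\eta\nu^{-p-1}K^{-1/2}M .
\]
Since $L^\eta\le R^{\eta/2}$ and $\nu^{p+2}=R^{\eta/2}K^{-1/2}$, the right side is at most $\nu M$. Together with \eqref{badpart}, this proves \eqref{goal} and Theorem \ref{key}. \qed

\begin{rem}\label{WZonly}
Suppose that only Theorem \ref{kakeya}(b) is used, with $\eta=1/12$. Then \eqref{goal} improves the bound $M$ by a fixed power of $R$ whenever $M\ge R^{5/8}$. Let $r\le2/3$. In the proof of Theorem \ref{max}, the counting bound and \eqref{LWY} reach the size $2^{2s_0k}$ only at $j_*=\frac{4k}{3r+2}$, where $M_j\sim R^{2/3}$. For a small $c>0$, use the counting bound for $j\le j_*-ck$, use \eqref{LWY} for $j\ge j_*+ck$, and use \eqref{goal} in between. Each range saves a power of $2^k$. So Theorems \ref{main} and \ref{max} hold with some exponent below $s_0$, independently of \cite{O3}.
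\end{rem}

\section{A counterexample: Theorem \ref{counter}}

We use the travelling wave packet of Dahlberg--Kenig \cite{DK}, which was adapted to sequences in \cite{DS,SS}. Let $b>0$ be small, and put $\lambda=b^{-r-1/2}$ and $\mu=cb^{-1/2}$, where $c>0$ is a small constant. Let $\hat f$ be the indicator function of $[-\lambda-\mu,-\lambda]\times[0,c]$. Then $\|f\|_{H^s}\sim\lambda^s\mu^{1/2}$, and
\[
|e^{it\Delta}f(x)|=(2\pi)^{-2}\Big|\int_0^c\!\!\int_0^\mu e^{i(-\zeta(x_1-2\lambda t)+t\zeta^2+x_2\xi_2+t\xi_2^2)}\,d\zeta\,d\xi_2\Big| .
\]

Let $U=(0,\lambda b/2)\times(0,1/2)$. This set lies in $B(0,1)$, because $r\le1/2$. The gaps of the sequence satisfy $t_n-t_{n+1}\lesssim t_n^{1+r}$. Hence for each $x\in U$ there is $t_n\le b$ with
\[
|x_1-2\lambda t_n|\lesssim\lambda b^{1+r}=b^{1/2}.
\]
At this time the phase is $O(c)$, so $|e^{it_n\Delta}f(x)|\gtrsim\mu$ if $c$ is small enough. It follows that
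\[
\frac{\big\|\sup_n|e^{it_n\Delta}f|\big\|_{L^{2,\infty}(B(0,1))}}{\|f\|_{H^s}}
\gtrsim(\mu\lambda b)^{1/2}\lambda^{-s}\sim\lambda^{\frac r{2r+1}-s}.
\]
If $s<\frac r{2r+1}$, this is unbounded as $b\to0$. By the Niki\v sin--Stein principle, \eqref{conv} fails for some $f\in H^s(\R^2)$. \qed

\section{Proof of Theorem \ref{endpoint}}

Put $s_*=\frac N{2(N+1)}$. The only fact we take from \cite{O1,O2} is that \eqref{conv} holds for every $f\in H^{s_*}(\R^N)$ and every sequence in $(0,1)$ that tends to $0$. The opposite sign convention of those papers is removed by complex conjugation. This fact settles the case $r\ge2s_*$, so we assume $r<2s_*$.

\begin{lem}\label{weak}
If $\supp\hat f\subset B(0,\lambda)$ and $\delta\ge\lambda^{-2}$, then
\[
\Big\|\sup_{0<t\le\delta}|e^{it\Delta}f|\Big\|_{L^{2,\infty}(\R^N)}\lesssim(\lambda^2\delta)^{s_*}\|f\|_2 .
\]
\end{lem}

\begin{proof}
By scaling we may assume that $\lambda\ge1$ and $\delta=1/\lambda$. Let $\Pi$ be a smooth Fourier cutoff, equal to $1$ on $B(0,\lambda)$ and supported in $B(0,2\lambda)$. Put $\mathcal Mg=\sup_{0<t\le1/\lambda}|e^{it\Delta}\Pi g|$.

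Apply the Niki\v sin--Stein principle in $H^{s_*}$ to the sequence $1/\log(n+2)$. Every $t\in(0,1/\lambda]$ is within $O(e^{-\lambda})$ of a term of this sequence, and $|\partial_te^{it\Delta}\Pi g|\lesssim\lambda^{2+N/2}\|g\|_2$. Hence, for every unit cube $\Omega$,
\[
\|\mathcal Mg\|_{L^{2,\infty}(\Omega)}\lesssim\lambda^{s_*}\|g\|_2 .
\]
For $t\le1/\lambda$ and $|x|\ge10$, integration by parts shows that the kernel of $e^{it\Delta}\Pi$ is $O(|x|^{-N-1})$. So, with $\Omega^*$ a fixed dilate of $\Omega$,
\[
\mathcal Mf\le\mathcal M(f\mathbf 1_{\Omega^*})+C\,(1+|\cdot|)^{-N-1}*|f|\qquad\text{on }\Omega .
\]
The last term has $L^2(\R^N)$ norm $O(\|f\|_2)$. Summing the distribution functions of the first term over a tiling by cubes $\Omega$ proves the lemma.
\end{proof}

Let $\beta=\frac{4s_*}{r+2s_*}$. Then $\beta r=2s_0$ and $(2-\beta)s_*=s_0$. For $l\ge0$ let $E_l$ be the set of the $t_n$ in $(2^{-\beta(l+1)},2^{-\beta l}]$, so that $\#E_l\lesssim2^{2s_0l}$. Decompose $f=\sum_{k\ge0}f_k$ as in Section 2. Define
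\[
A_k=\sup_{0<t\le2^{-2k}}|e^{it\Delta}f_k|,\qquad
B_{l,k}=\sup_{t\in E_l}|e^{it\Delta}f_k|\quad\text{if }\beta l<2k,
\]
and put $B_{l,k}=0$ for all other pairs $(l,k)$. Then
\begin{equation}\label{split}
\sup_n|e^{it_n\Delta}f|\le\sum_{k\ge0}A_k+\sum_{m\in\Z}\sup_lB_{l,l+m}.
\end{equation}

By Lemma \ref{weak}, $\sum_k\|A_k\|_{2,\infty}\lesssim\sum_k\|f_k\|_2\lesssim\|f\|_{H^{s_0}}$. Now let $k=l+m$. If $m\ge0$, Plancherel's theorem gives
\[
\|B_{l,k}\|_2\lesssim2^{s_0l}\|f_k\|_2=2^{-s_0m}\,2^{s_0k}\|f_k\|_2 .
\]
If $m<0$, Lemma \ref{weak} gives
\[
\|B_{l,k}\|_{2,\infty}\lesssim2^{(2k-\beta l)s_*}\|f_k\|_2=2^{-\beta s_*|m|}\,2^{s_0k}\|f_k\|_2 .
\]
Adding distribution functions, we find that for some $c>0$,
\[
\Big\|\sup_lB_{l,l+m}\Big\|_{2,\infty}^2\le\sum_l\|B_{l,l+m}\|_{2,\infty}^2\lesssim2^{-c|m|}\|f\|_{H^{s_0}}^2 .
\]
Since $L^{2,\infty}$ is normable, we may sum in \eqref{split}. This gives
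\[
\Big\|\sup_n|e^{it_n\Delta}f|\Big\|_{L^{2,\infty}(\R^N)}\lesssim\|f\|_{H^{s_0}},
\]
and \eqref{conv} follows from the density of Schwartz functions in $H^{s_0}$. \qed

\end{document}
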